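\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
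\newcommand{\mF}{\mathbb{F}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\Tens}{\mathsf{Tens}}
\newcommand{\PTann}{\mathsf{PTann}}
\newcommand{\tto}{\twoheadrightarrow}

\begin{document}
\title{Embeddings of symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tensor categories, finite generation, Banach--Tarski objects, incompressible categories, strict polynomial functors}

\begin{abstract}
We study symmetric tensor categories over an algebraically closed field of any characteristic, with no restriction on growth. Our main result is an analogue of the Higman--Neumann--Neumann theorem: every countably generated pretannakian category is a tensor subcategory of a pretannakian category generated by one simple object. In particular, finite generation does not pass to tensor subcategories.

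We also prove that no object in a symmetric tensor category, whether of finite length or not, is a proper subquotient of itself. Hence there are no {\bf Banach--Tarski objects}. These two theorems settle two problems raised by Coulembier, Etingof and Ostrik.

As applications, we show that embeddings of pretannakian categories cannot always be amalgamated, and that the category of tensor categories is never filtered. Finally, we construct a simple object whose positive tensor powers have no invariants after applying any tensor functor to a pretannakian category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Moderate growth and beyond}
Fix an algebraically closed field $\bk$. All tensor categories in this paper are symmetric, and those in which every object has finite length are called pretannakian. In characteristic zero, the pretannakian categories of moderate growth are the representation categories of supergroups, by Deligne's theorem \cite{De1}. In characteristic $p$, Benson, Etingof and Ostrik \cite{BEO} conjectured that they all fibre over $\Ver_{p^\infty}$. Proofs for finite tensor categories appeared recently in \cite{CF,OA}.

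Much less is known without the growth condition, although there are many examples, such as Deligne's interpolation categories \cite{De2} and the categories attached to oligomorphic groups \cite{HS}. In their work on incompressible categories, Coulembier, Etingof and Ostrik \cite{CEO} began to study the category $\Tens_{\bk}$ of all tensor categories and its subcategory $\PTann_{\bk}$ of pretannakian ones. Two basic finiteness problems came out of that study. We solve both, in every characteristic.

\subsection{Finitely generated categories}
A quotient of an algebraic group is algebraic. Equivalently, a tensor subcategory of a finitely generated tannakian category is finitely generated. By \cite[Corollary~4.3.4]{CEO}, combined with \cite{Co,CFNO}, the same holds for categories which fibre over $\Ver_{p^\infty}$. No pretannakian category without this property was known in \cite[Remark~4.3.5]{CEO}. We show that the only general restriction on a tensor subcategory of a finitely generated category is countability.

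\begin{thmA}\label{ThmA}
Every countably generated pretannakian category over $\bk$ is a tensor subcategory of a pretannakian category over $\bk$ which is generated by one simple object.
\end{thmA}

This resembles the theorem of Higman, Neumann and Neumann \cite{HNN} that every countable group embeds in a group with two generators. It applies to $\Ver_{p^\infty}$, and to $\Rep\, G$ for any countable product $G$ of affine algebraic groups. So in every characteristic there are finitely generated pretannakian categories with tensor subcategories which are not finitely generated.

\subsection{Banach--Tarski objects}
A {\bf Banach--Tarski object} is an object $X\neq 0$ with $X\simeq X\oplus X$. Such objects cannot occur in pretannakian categories, nor in their direct limits or ultraproducts. They do occur once one drops either rigidity or the abelian axiom. Whether they exist in tensor categories is asked in \cite[Question~5.1.3]{CEO}. The answer is negative, for the following stronger reason.

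\begin{thmA}\label{ThmB}
No object of a tensor category is isomorphic to a proper subquotient of itself. In particular:
\begin{enumerate}
\item every endomorphism which is monic or epic is invertible;
\item $X\simeq X\oplus Z$ implies $Z=0$, so there are no Banach--Tarski objects;
\item two objects which are subquotients of each other are isomorphic.
\end{enumerate}
\end{thmA}

Here objects may have infinite length and morphism spaces may have infinite dimension. The theorem also gives an obstruction to the existence of abelian envelopes: an additive rigid symmetric category can only map faithfully to a tensor category if all its one-sided invertible endomorphisms are invertible.

\subsection{The category of tensor categories}
The question about Banach--Tarski objects arose from the proof, in \cite[Proposition~5.1.1]{CEO}, that $\Tens_{\bk}$ and $\PTann_{\bk}$ are not filtered when $\mathrm{char}(\bk)=0$. We remove the assumption on the characteristic, and show that the failure already occurs for embeddings. By an {\bf embedding} we mean an equivalence onto a tensor subcategory.

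\begin{thmA}\label{ThmC}
Let $\bk$ have arbitrary characteristic.
\begin{enumerate}
\item There are two embeddings $\cD_1\rightrightarrows\cD$ of pretannakian categories which are not equalised by any tensor functor out of $\cD$. Hence $\Tens_{\bk}$ and $\PTann_{\bk}$ are not filtered.
\item There are embeddings $\cD\leftarrow\cD_2\to\cD$ of pretannakian categories which cannot be completed to a commutative square in $\Tens_{\bk}$.
\end{enumerate}
\end{thmA}

\subsection{Incompressible categories}
A pretannakian category is {\bf incompressible} if all tensor functors from it to pretannakian categories are embeddings. It is conjectured in \cite[\S 1.3]{CEO} that incompressible categories have moderate growth. In \cite{CS} this is related to the flatness of simple commutative algebras.

We do not settle this conjecture. We do show that an obvious way of compressing a large object, by giving it an invariant vector or an invariant bilinear form, can be impossible.

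\begin{thmA}\label{ThmD}
There is a finitely generated pretannakian category $\cD$ with a simple object $V$ such that $F(V)^{\otimes n}$ has no invertible subobject, for every $n>0$ and every tensor functor $F$ from $\cD$ to a pretannakian category. If $\mathrm{char}(\bk)=0$ and $t\in\bk\setminus\mZ$, one can take $V$ to be the generating object of a tensor subcategory $(\Rep\, GL)_t\subset\cD$.
\end{thmA}

Thus none of the restriction functors from $(\Rep\, GL)_t$ to $(\Rep\, GL)_{t-1}$, $(\Rep\, O)_t$ or $(\Rep\, S)_t$ extends to $\cD$, even after mapping its target to a larger pretannakian category. It follows that an exact ind-algebra need not remain exact in a larger category, see Corollary~\ref{CorExact}.

\subsection{Methods and related work}
Theorem~\ref{ThmB} is proved in Section~\ref{SecBT}, by a short argument modelled on faithfully flat descent. The other theorems rest on one construction, Theorem~\ref{ThmMain}. It adjoins to an arbitrary pretannakian category a family of objects with prescribed `sizes', together with tensors in these objects. However one regards such a tensor as a morphism, it is monic as soon as its source is smaller than its target.

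We obtain this category as the heart of a t-structure on perfect complexes over a symmetric algebra. The passage from dual exceptional collections to t-structures is classical, see \cite{BBD,Be}. The closest earlier work is that of Flake and Gruber \cite{FG}. They build abelian monoidal categories from triangular diagram categories, using the semi-infinite Ringel duality of \cite{BS}. Rigid additive categories generated by tensors are studied in \cite{Me}, and non-rigid abelian categories attached to generic tensors in \cite{Sn}. In our setting the base category is arbitrary and the symmetric groups need not act semisimply. We handle both points by constructing the costandard objects from simplicial commutative algebras.

\section{Preliminaries}

\subsection{Tensor categories}

\subsubsection{}
We use the terminology of \cite{CEO}. A tensor category is an essentially small $\bk$-linear abelian rigid symmetric monoidal category with $\End(\unit)=\bk$. Tensor functors are $\bk$-linear, exact and symmetric monoidal. A tensor subcategory is a full monoidal subcategory closed under direct sums, subquotients and duals. A set of objects {\bf generates} a tensor category if it lies in no proper tensor subcategory.

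In any tensor category, $\unit$ is simple, the tensor product is exact, and a product of non-zero objects is non-zero. Tensor functors are faithful. The categorical dimension is additive on short exact sequences, see \cite[\S 3]{De2}.

\subsubsection{}
We write $X\prec Y$ if $X$ is a {\bf proper subquotient} of $Y$. This means that $X\simeq Y_2/Y_1$ for some $Y_1\subset Y_2\subset Y$ with $(Y_1,Y_2)\neq(0,Y)$. The relation is transitive. It is preserved by tensor functors and by tensoring with a non-zero object.

\subsection{Polynomial functors}\label{SecPoly}
Let $\cP$ be the category of strict polynomial functors of finite length over $\bk$, with Kuhn duality $F\mapsto F^\sharp$, see \cite{FS}. In each degree it is a highest weight category for the dominance order, so it has finite global dimension. The standard objects are the Weyl functors $W_\alpha$ and the costandard objects are the Schur functors $S_\alpha=W_\alpha^\sharp$. Thus
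\begin{equation}\label{EqWS}
\RHom_{\cP}(W_\alpha,S_\beta)=\begin{cases}\bk&\text{if }\alpha=\beta,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a finite dimensional vector space $U$, the functors $\Sym^n(U\otimes-)$ are injective, and
\begin{equation}\label{EqYon}
\Hom_{\cP}(F,\Sym(U\otimes-))\simeq F^\sharp(U).
\end{equation}
If $Q$ is projective, then $\Hom_{\cP}(Q,-)$ is a direct summand of a finite sum of evaluation functors. It can therefore be applied to strict polynomial functors with values in any $\bk$-linear abelian category. We also use these facts in several variables.

\subsection{An interpolation category}
We need a version of $(\Rep\, GL)_t$ in every characteristic. In characteristic $p$ we use Deligne's ultraproduct construction, see \cite{Ha,EHO}.

\begin{lemma}\label{LemB}
There is a pretannakian category $\cB$ with an object $X$, and exact $\bk$-linear symmetric monoidal functors $\cP\to\cB$, written $F\mapsto F(X)$ and $F\mapsto F(X^\vee)$, with the following properties.
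\begin{enumerate}
\item The identity functor is sent to $X$ and to $X^\vee$ respectively, and $F(X)^\vee\simeq F^\sharp(X^\vee)$.
\item Evaluation induces $\Ext^i_{\cP}(G^\sharp,F)\simeq\Ext^i_{\cB}(\unit,F(X)\otimes G(X^\vee))$ for all $i$.
\item Every simple object is a subquotient of some $X^{\otimes a}\otimes (X^\vee)^{\otimes b}$. All subquotients of the latter lie in the triangulated subcategory of $D^b(\cB)$ generated by the objects $S_\alpha(X)\otimes S_\beta(X^\vee)$ with $a-|\alpha|=b-|\beta|\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero, take the semisimple category $(\Rep\, GL)_t$ with $t\notin\mZ$. The properties follow from the description of its morphisms and simple objects in \cite[\S 10]{De2}.

Let $\mathrm{char}(\bk)=p>0$. Let $\cR_N$ be the category of finite dimensional representations of the group scheme $GL_N$ over $\mF_p$, with natural module $X_N$. For $N\ge 2d$, let $\cR_N^d$ be the Serre subcategory generated by the simple modules of highest weight
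$$(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1),\qquad |\alpha|,|\beta|\le d.$$
This set of weights is saturated. Hence $\cR_N^d$ is a highest weight category with the same extension groups as $\cR_N$, see \cite[II.A]{Ja}.

Each indecomposable tilting module in $\cR^d_N$ is a summand of a product of exterior powers of $X_N$ and $X_N^\vee$, of total degree at most $d$ in each. The endomorphism algebra of the sum of these products has the same dimension as in characteristic zero, so this dimension is bounded in $N$. Since $\mF_p$ is finite, Ringel duality shows that for fixed $d$ only finitely many highest weight categories $\cR_N^d$ occur. In particular, the lengths of their indecomposable projective objects are bounded in $N$. So are the lengths of $X_N^{\otimes a}\otimes(X_N^\vee)^{\otimes b}$ for $a,b\le d$.

Form the ultraproduct of the $\cR_N$ along a non-principal ultrafilter. Let $\cB_0^d$ be its full subcategory of sequences of objects in $\cR_N^d$ of bounded length. By the bounds above, $\cB_0=\bigcup_d\cB_0^d$ is a pretannakian category over $\mF_p$. Its simple objects are absolutely simple. Minimal projective resolutions have terms of bounded length, so extension groups in $\cB_0^d$ are ultraproducts of those in $\cR_N$. They do not depend on $d$, so they are also the extension groups in $\cB_0$.

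Put $X=(X_N)$ and evaluate polynomial functors termwise. Then (1) is clear, and (2) holds for large $N$ by \cite[Corollary~3.13]{FS}. Part (3) follows by induction on the dominance order, since $S_\alpha(X_N)\otimes S_\beta(X_N^\vee)$ has the displayed weight as its highest weight, with multiplicity one. Finally, extend scalars from $\mF_p$ to $\bk$.
\end{proof}

\section{Banach--Tarski objects}\label{SecBT}

In this section we work in an arbitrary tensor category.

\subsection{A monic endomorphism}

\begin{lemma}\label{LemQ}
Let $\alpha,\beta:Y\to X$ be morphisms, with $\alpha$ monic and $\beta$ epic. Let $Z$ be the cokernel of $\alpha$, and let $q:X\otimes X\to Q$ be the cokernel of $\alpha\otimes\beta-\beta\otimes\alpha$. There is an endomorphism $s$ of $Q$ with
$$s\circ q\circ(\beta\otimes1)=q\circ(\alpha\otimes 1)\quad\text{and}\quad s\circ q\circ(1\otimes\beta)=q\circ(1\otimes\alpha).$$
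It is monic, and its cokernel is $Z\otimes Z$.
\end{lemma}
\begin{proof}
The morphism $q(\alpha\otimes\beta)=q(\beta\otimes\alpha)$ kills $\ker\beta\otimes Y$ and $Y\otimes\ker\beta$. It is therefore of the form $s'(\beta\otimes\beta)$ with $s':X\otimes X\to Q$. Cancelling epimorphisms gives $s'(\beta\otimes1)=q(\alpha\otimes1)$ and $s'(1\otimes\beta)=q(1\otimes\alpha)$. Consequently
$$s'(\alpha\otimes\beta)=q(\alpha\otimes\alpha)=s'(\beta\otimes\alpha),$$
so $s'=sq$ for an endomorphism $s$ of $Q$. Its cokernel is the quotient of $X\otimes X$ by $\alpha(Y)\otimes X+X\otimes\alpha(Y)$, which is $Z\otimes Z$.

We check that $s$ is monic by a diagram chase, using an exact embedding in a module category. Let $\xi=(\beta\otimes1)\eta$ be an element of $X\otimes X$ with $sq\xi=0$. Then $(\alpha\otimes1)\eta=(\alpha\otimes\beta-\beta\otimes\alpha)\zeta$ for some $\zeta$ in $Y\otimes Y$, that is,
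$$(\alpha\otimes1)\bigl(\eta-(1\otimes\beta)\zeta\bigr)=-(1\otimes\alpha)(\beta\otimes1)\zeta.$$
The images of $\alpha\otim 1$ and $1\otimes\alpha$ intersect in the image of $\alpha\otimes\alpha$, since the tensor product is exact. Hence there is $\theta$ in $Y\otimes Y$ with
$$\eta=(1\otimes\beta)\zeta+(1\otimes\alpha)\theta\quad\text{and}\quad(\beta\otimes1)\zeta=-(\alpha\otimes1)\theta.$$
It follows that $\xi=(\beta\otimes\alpha-\alpha\otimes\beta)\theta$, so $q\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}
The categorical dimension alone only shows that the cokernel of a monic endomorphism has dimension zero. The point of the next proof is to replace a non-zero cokernel by $\unit$.

\begin{prop}\label{PropMono}
Every monic endomorphism is invertible.
\end{prop}
\begin{proof}
Suppose that $s:X\to X$ is monic and not epic. Set
$$C=\ker\bigl(s\otimes1-1\otimes s^\vee:\ X\otimes X^\vee\to X\otimes X^\vee\bigr).$$
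The morphism $s\otimes1$ restricts to a monic endomorphism $t$ of $C$, and the coevaluation factors through a morphism $u:\unit\to C$. Put $\overline C=C/tC$. The induced morphism $\overline u:\unit\to\overline C$ is non-zero. Indeed, otherwise the coevaluation would factor through $s(X)\otimes X^\vee$, and $s$ would be epic. So $\overline u$ is monic.

Apply Lemma~\ref{LemQ} with $\alpha=t$ and $\beta=1$. We obtain a quotient $q:C\otimes C\to Q$ on which $t\otimes1$ and $1\otimes t$ induce the same monic endomorphism, again denoted $t$, with $Q/tQ=\overline C\otimes\overline C$. The morphism
$$\delta=q\circ(1\otimes u-u\otimes1):\ C\to Q$$
commutes with $t$. Its kernel $K$ is stable under $t$ and contains the image of $u$. Since $t$ is monic on $Q$, we have $K\cap tC=tK$. So $K/tK$ is a subobject of $\overline C$. It contains $\overline u(\unit)$, and it is killed by
$$1\otimes\overline u-\overline u\otimes1:\ \overline C\to\overline C\otimes\overline C.$$
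Let $\pi$ be the cokernel of $\overline u$. Composing the last morphism with $\pi\otimes1$ gives $\pi\otimes\overline u$, whose kernel is $\overline u(\unit)$. Hence $K/tK\simeq\unit$, and we have an exact sequence
$$0\to K\xrightarrow{t}K\to\unit\to0.$$
This gives $\dim K=\dim K+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
A realisation of $X$ as a subquotient of itself is a pair $\alpha,\beta:Y\to X$ as in Lemma~\ref{LemQ}. That lemma and Proposition~\ref{PropMono} give $Z\otimes Z=0$, so $\alpha$ is invertible. Then $\beta\alpha^{-1}$ is an epic endomorphism of $X$. Its dual is monic, hence invertible, so $\beta$ is invertible too. Thus $X\not\prec X$. Statements (1)--(3) are immediate consequences.
\end{proof}

\begin{question}
Can a non-zero object of a tensor category have class zero in the Grothendieck group? Theorem~\ref{ThmB} excludes this for the split Grothendieck group.
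\end{question}

\section{Weighted systems of tensors}\label{SecMain}

Let $\cC$ be a pretannakian category.

\subsection{Definition and results}

\subsubsection{}
Let $I$ be a set of {\bf colours}. Let $w$ assign to each colour a positive element of a totally ordered $\mQ$-vector space. A {\bf coloured set} is a finite set $J$ with a map $c:J\to I$. Its {\bf content} is the multiset of its colours, and its {\bf weight} is $w(J)=\sum_{j\in J}w(c(j))$. For a family of objects $Y=(Y_c)_{c\in I}$ we write $Y^J=\bigotimes_{j\in J}Y_{c(j)}$.

Consider a family of non-empty coloured sets $P_a$. A subset $J\subset P_a$ is {\bf heavy} if $w(J)>w(P_a\setminus J)$. A {\bf move} on a finite multiset of colours does one of the following:
\begin{itemize}
\item it deletes two equal colours;
\item it replaces the content of a heavy subset $J\subset P_a$ by the content of $P_a\setminus J$.
\end{itemize}
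Moves strictly decrease the weight. The {\bf descendants} of a multiset are the multisets obtained from it by zero or more moves.

\begin{definition}\label{DefSys}
A {\bf weighted system} over $\cC$ consists of $I$, $w$ and the sets $P_a$, together with objects $E_a\in\cC$, such that:
\begin{enumerate}
\item[(W1)] for every $J\subset P_a$, either $J$ or $P_a\setminus J$ is heavy;
\item[(W2)] every finite multiset of colours has finitely many descendants, and contains the content of $J$ for only finitely many pairs $(a,J)$ with $J\subset P_a$ heavy.
\end{enumerate}
\end{definition}

\begin{theorem}\label{ThmMain}
To a weighted system one can attach a pretannakian category $\cD$ containing $\cC$ as a tensor subcategory, non-zero objects $X_c\in\cD$ with duals $V_c$, and morphisms $\omega_a:E_a\to X^{P_a}$, with the following properties.
\begin{enumerate}
\item For every heavy $J\subset P_a$, the morphism
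$$\omega_{a,J}:\ E_a\otimes V^{P_a\setminus J}\to X^J$$
adjoint to $\omega_a$ is monic and not epic.
\item If no heavy set consists of one element of colour $c$, then $X_c$ is simple.
\item Let $I'\subset I$, and suppose that no heavy set has all its colours in $I'$. Let $\cD(I')$ be the category attached to the system with colours $I'$ and no sets $P_a$. Then there is an embedding $\cD(I')\to\cD$ with $X_c\mapsto X_c$ for $c\in I'$.
\item The category $\cD(I')$ does not depend on $w$. If $\cC=\Vecc$, $|I'|=1$ and $\mathrm{char}(\bk)=0$, it is $(\Rep\, GL)_t$, where $t\in\bk\setminus\mZ$ can be chosen freely.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Perfect complexes}

\subsubsection{}
Let $\cG=\cC\boxtimes\cB^{\boxtimes I}$, with $\cB$ as in Lemma~\ref{LemB}. Here $\cB^{\boxtimes I}$ is the union of the Deligne products over finite subsets of $I$. Write $X_c$ and $V_c$ for the objects $X$ and $X^\vee$ in the factor labelled by $c$. A {\bf monomial} is an object $X^J\otimes V^{J'}$, and its content is the content of $J\sqcup J'$.

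Let $\Gamma:\Ind\,\cG\to\Ind\,\cC$ be right adjoint to the inclusion. If $\cB^{\boxtimes I}$ is written as the category of comodules over a coalgebra, then $\Ind\,\cG$ is the category of comodules in $\Ind\,\cC$, and $\RG$ is computed by the cobar complex. So $\RG$ commutes with direct sums, and $\RG(M\boxtimes N)\simeq M\otimes\RHom(\unit,N)$.

\subsubsection{}
Consider the commutative algebra
$$A=\Sym\Bigl(\bigoplus_aE_a\otimes V^{P_a}\Bigr)$$
in $\Ind\,\cG$. The free modules $A\otimes M$, for $M\in\cG$, are flat generators of the category of $A$-modules. Let $\cT$ be the triangulated subcategory they generate in its derived category. It is closed under $\otimes^{\mathrm L}_A$, which we denote simply by $\otimes$. It is rigid, because in a closed symmetric monoidal triangulated category the dualisable objects are closed under cones, see \cite[Appendix~A.2]{HPS}.

We write $M$ for $A\otimes M\in\cT$. The inclusion of $E_a\otimes V^{P_a}$ in $A$ defines $\omega_a:E_a\to X^{P_a}$ in $\cT$. By adjunction,
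\begin{equation}\label{EqAdj}
\Hom_{\cT}(M,K)\simeq\Hom_{D(\Ind\,\cC)}(M,\RG K)\qquad\text{for }M\in D^b(\cC),\ K\in\cT.
\end{equation}
Recall also that $D^b(\cC)\to D(\Ind\,\cC)$ is fully faithful, see \cite[Theorem~15.3.1]{KS}.

Let $\Sigma$ be a finite set of multisets which is closed under moves. Denote by $\cT_\Sigma$ the triangulated subcategory of $\cT$ generated by the subquotients in $\cG$ of objects $M\otimes N$, where $M\in\cC$ and $N$ is a monomial with content in $\Sigma$. It is closed under duals. By (W2) and Lemma~\ref{LemB}(3), $\cT$ is the directed union of the $\cT_\Sigma$.

\subsubsection{}
From now on, $U=(U_c)$ and $U'=(U'_c)$ are families of finite dimensional vector spaces, almost all zero. We abbreviate $\bigoplus_cX_c\otimes U_c$ to $X\otimes U$, and use $V\otimes U'$ and $U\otimes U'$ in the same way. Coevaluation gives morphisms
$$\tau:\ U_c\to\Sym(X\otimes U)\otimes V_c.$$
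The following lemma says that taking invariants substitutes $U$ for $V$.

\begin{lemma}\label{LemSub}
Let $\Psi$ be a direct sum of functors $Y\mapsto E\otimes Y^J$, with $E\in\cC$ and $J$ a coloured set. Let $J'$ be a coloured set. Then $\tau$ induces an isomorphism
$$\Sym(\Psi(U))\otimes U^{J'}\xrightarrow{\ \sim\ }\RG\bigl(\Sym(X\otimes U)\otimes\Sym(\Psi(V))\otimes V^{J'}\bigr).$$
\end{lemma}
\begin{proof}
An object $\Phi$ of $\cC\boxtimes\cP^{\boxtimes I}$ can be evaluated at $U$ and at $V$, and both evaluations are exact. It has a finite filtration by exterior products of simple objects. By Lemma~\ref{LemB}(2), the K\"unneth formula and the injectivity of $\Sym^n(U_c\otimes-)$, the object $\Sym(X\otimes U)\otimes\Phi(V)$ is $\Gamma$-acyclic. Its invariants therefore depend exactly on $\Phi$.

For $\Phi(Y)=E\otimes Y^J$, the map $\Phi(U)\to\Gamma(\Sym(X\otimes U)\otimes\Phi(V))$ given by $\tau$ is the isomorphism \eqref{EqYon}. Each symmetric power of $\Psi$ is the cokernel of a morphism between sums of such functors, given by permutations of factors. These permutations are compatible with $\tau$, and the lemma follows.
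\end{proof}

\subsection{The costandard complexes}

\subsubsection{}\label{SecK}
Put $\cO=\cO(U,U')=A\otimes\Sym(X\otimes U\oplus V\otimes U')$. Define a simplicial $\cO$-module $F_\bullet$ by
$$F_q=\cO\otimes\Bigl(U\otimes U'\ \oplus\ \bigoplus_a\ \bigoplus_{J_0\supset\dots\supset J_q}E_a\otimes U^{J_0}\otimes V^{P_a\setminus J_0}\Bigr),$$
where the inner sum is over weakly decreasing chains of heavy subsets of $P_a$. The first summand is constant. On the others, degeneracies repeat a member of the chain and faces omit one. The face omitting $J_0$ also applies $\tau$ to the factors labelled by $J_0\setminus J_1$.

There is an $\cO$-linear augmentation $\varepsilon:F_\bullet\to\cO$. It applies $\tau$ to all factors $U_c$, and then multiplies, using that $V\otimes U'$ and $E_a\otimes V^{P_a}$ lie in $\cO$.

The simplicial algebra $\Sym_{\cO}(F_\bullet)$ thus has two maps to $\cO$, induced by $\varepsilon$ and by $0$. Form the corresponding two-sided bar construction and take its diagonal. This is a simplicial algebra $K_\bullet$ with
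$$K_q=\Sym_{\cO}(F_q^{\oplus q}).$$
Let $K(U,U')$ be its normalised chain complex, regarded as a complex of $A$-modules. Informally, it is the derived quotient of $\cO$ by the image of $\varepsilon$.

All structure maps preserve the degree in each $U_c$ and each $U'_c$. Each homogeneous component of $K(U,U')$ is a complex of strict polynomial functors of $(U,U')$. The {\bf content} of a component is the multiset in which the multiplicity of $c$ is the degree in $U_c$ plus the degree in $U'_c$.

\begin{lemma}\label{LemK}
A homogeneous component of $K(U,U')$, of content $m$, is a bounded complex of modules $A\otimes M$ with $M\in\cG$. In homological degree zero it is the corresponding component of $\cO$. Its other terms lie in $\cT_\Sigma$, where $\Sigma$ is the set of descendants of $m$ other than $m$.
\end{lemma}
\begin{proof}
Write $F_q^{\oplus q}=\cO\otimes\bigoplus_gG_g$. Here $g$ records one of the $q$ copies of $F_q$, and either a summand $U_c\otimes U'_c$ or a chain in some $P_a$. Then $K_q$ is the sum of the objects $\cO\otimes\bigotimes_g\Sym^{n_g}(G_g)$. By (W2), only finitely many $g$ contribute to the given component, and $\sum_gn_g$ is at most the size of $m$.

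Degeneracies identify such summands with one another. So the normalised term in degree $q$ is the sum of the non-degenerate summands. Each $G_g$ lies in the image of all degeneracies, with at most one exception for $U_c\otimes U_c'$ and at most $|P_a|+1$ exceptions for a chain in $P_a$. Hence all summands are degenerate when $q$ is large.

For $q>0$, a non-degenerate summand has $\sum_g n_g>0$. Each factor $G_g$ accounts for one move: $U_c\otimes U'_c$ deletes two copies of $c$, and $E_a\otimes U^{J_0}\otimes V^{P_a\setminus J_0}$ replaces $J_0$ by its complement. The given component of the summand is thus free on a quotient of $M\otimes N$, with $M\in\cC$ and $N$ a monomial of content in $\Sigma$.
\end{proof}

\subsubsection{}
Take families $(U_i,U_i')$ for $1\le i\le r$, and put $U=\bigoplus_iU_i$ and $U'=\bigoplus_iU'_i$. Set
$$R=U\otimes U'\ \oplus\ \bigoplus_aE_a\otimes U^{P_a}.$$
The space $U^{P_a}$ is a direct sum of spaces $U^f$, labelled by the maps $f:P_a\to\{1,\dots,r\}$. For $s\le r$, let $R_s\subset R$ be the direct summand consisting of
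\begin{itemize}
\item the spaces $U_i\otimes U'_i$ with $i\le s$, and
\item the objects $E_a\otimes U^f$ for which $f^{-1}(i)$ is heavy for some $i\le s$.
\end{itemize}
The next proposition is the key computation.

\begin{prop}\label{PropInv}
There is a quasi-isomorphism, natural in all $U_i$ and $U'_i$,
$$\RG\Bigl(\bigotimes_{i\le s}K(U_i,U'_i)\otimes\bigotimes_{i>s}\cO(U_i,U'_i)\Bigr)\simeq\Sym(R/R_s).$$
\end{prop}
\begin{proof}
By the Eilenberg--Zilber theorem we may form the tensor product levelwise. The result is the diagonal of the bar construction over $\cO(U,U')$ for the sum of the simplicial modules attached to $i=1,\dots,s$. As in Lemma~\ref{LemK}, its normalised complex is bounded in each multidegree. Every level has the form treated in Lemma~\ref{LemSub}, so it is $\Gamma$-acyclic.

By that lemma, applying $\Gamma$ replaces $V$ by $U$ throughout. The maps $\tau$ attached to the $i$-th factor become the inclusions $U_i\subset U$, since they are restrictions of the maps $\tau$ attached to $U$. We therefore obtain the diagonal of the bar construction
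$$B\bigl(\Sym(R),\Sym(\overline F_\bullet),\unit\bigr),\qquad \overline F_q=\bigoplus_{i\le s}\Bigl(U_i\otimes U'_i\ \oplus\ \bigoplus_a\bigoplus_{J_0\supset\dots\supset J_q}E_a\otimes U_i^{J_0}\otimes U^{P_a\setminus J_0}\Bigr),$$
where the augmentation $\overline F_\bullet\to R$ is given by inclusions.

Decompose $\overline F_\bullet$ according to the maps $f$. The part labelled by $i$ and $f$ is $E_a\otimes U^f$ tensored with the linearised nerve of the poset of heavy subsets of $f^{-1}(i)$. This poset is empty unless $f^{-1}(i)$ is heavy, in which case it has a largest element. Moreover, $f$ has at most one heavy fibre. Hence $\overline F_\bullet\to R_s$ is a simplicial homotopy equivalence, and it remains one after applying $\Sym$.

We may thus replace $\overline F_\bullet$ by $R_s$. Since $R_s$ is a direct summand of $R$, the algebra $\Sym(R)$ is a free $\Sym(R_s)$-module. So the natural map from the bar construction to $\Sym(R/R_s)$ is a quasi-isomorphism.
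\end{proof}

\subsubsection{}
Let $\Lambda$ be the set of pairs $\lambda=(\alpha,\beta)$ of $I$-tuples of partitions, almost all empty. Put $\lambda^*=(\beta,\alpha)$. Let $|\lambda|$ be the multiset in which $c$ has multiplicity $|\alpha_c|+|\beta_c|$. Write
$$S_\lambda=\bigotimes_cS_{\alpha_c}(X_c)\otimes S_{\beta_c}(V_c)\in\cG,$$
and define $W_\lambda$ similarly using Weyl functors.

Choose a finite projective resolution $Q^\lambda_\bullet$ of the functor $(U,U')\mapsto\bigotimes_cW_{\alpha_c}(U_c)\otimes W_{\beta_c}(U'_c)$. Using \S\ref{SecPoly} and Lemma~\ref{LemK}, we define objects of $\cT$ by
$$\nabla_\lambda=\mathrm{Tot}\,\Hom(Q^\lambda_\bullet,K(-,-))\qquad\text{and}\qquad\Delta_\lambda=(\nabla_{\lambda^*})^\vee.$$
By \eqref{EqYon}, the subcomplex $\Hom(Q^\lambda_\bullet,\cO(-,-))$ of $\nabla_\lambda$ is a coresolution of $A\otimes S_\lambda$. So Lemma~\ref{LemK} and duality give morphisms
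\begin{equation}\label{EqDN}
\Delta_\lambda\to W_\lambda\qquad\text{and}\qquad S_\lambda\to\nabla_\lambda
\end{equation}
whose cones lie in $\cT_\Sigma$, where $\Sigma$ is the set of descendants of $|\lambda|$ other than $|\lambda|$.

\begin{corollary}\label{CorInv}
Let $\lambda,\mu,\nu\in\Lambda$.
\begin{enumerate}
\item $\RG(\nabla_\lambda\otimes\nabla_\mu)$ is $\unit$ if $\mu=\lambda^*$, and is zero otherwise.
\item The complexes $\RG(\nabla_\lambda\otimes\nabla_\mu\otimes\nabla_\nu)$, $\RG(\nabla_\lambda\otimes X_c)$ and $\RG(\nabla_\lambda\otimes V_c)$ have no cohomology in negative degrees.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply $\Hom(Q^\lambda_\bullet,-)$, and likewise for $\mu$ and $\nu$, to Proposition~\ref{PropInv}. For $r=s=2$, condition (W1) gives
$$R/R_2=U_1\otimes U_2'\ \oplus\ U_2\otimes U_1'.$$
Part (1) now follows from \eqref{EqYon} and \eqref{EqWS}.

For (2), observe that $\Sym(R/R_s)$ is concentrated in degree zero, so the complexes we obtain from it lie in non-negative degrees. For the first complex take $r=s=3$. For the other two take $r=2$ and $s=1$, and use that $X_c$ and $V_c$ are summands of some $\cO(U_2,U_2')$.
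\end{proof}

\subsection{The t-structure}

\begin{prop}\label{PropT}
There is a bounded t-structure on $\cT$ in which
\begin{itemize}
\item $\cT^{\le0}$ is the closure under extensions of the objects $M\otimes\Delta_\lambda[i]$, and
\item $\cT^{\ge0}$ is the closure under extensions of the objects $M\otimes\nabla_\lambda[-i]$,
\end{itemize}
for $M\in\cC$, $\lambda\in\Lambda$ and $i\ge0$. Its heart $\cD$ is a pretannakian category with $\cC$ as a tensor subcategory. The simple objects of $\cD$ are the images $L(M,\lambda)$ of the non-zero morphisms
$$H^0(M\otimes\Delta_\lambda)\to H^0(M\otimes\nabla_\lambda),\qquad\text{with $M\in\cC$ simple.}$$
\end{prop}
\begin{proof}
By \eqref{EqAdj} and Corollary~\ref{CorInv}(1), for $M,N\in D^b(\cC)$ we have
\begin{equation}\label{EqOrth}
\Hom_{\cT}(M\otimes\Delta_\lambda,N\otimes\nabla_\mu)\simeq\begin{cases}\Hom_{D^b(\cC)}(M,N)&\text{if }\lambda=\mu,\\ 0&\text{otherwise.}\end{cases}
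\end{equation}
For $\lambda=\mu$, the isomorphism is given by tensoring with any non-zero morphism $\Delta_\lambda\to\nabla_\lambda$.

Fix a finite set $\Sigma$ closed under moves. Order the finitely many $\lambda$ with $|\lambda|\in\Sigma$ totally, first by the weight of $|\lambda|$, and for equal weights by some refinement of the componentwise dominance order. Let $\cT_{\le\lambda}$ be generated by the objects $M\otimes S_\mu$ with $M\in\cC$ and $\mu\le\lambda$, and define $\cT_{<\lambda}$ similarly. By Lemma~\ref{LemB}(3), the largest of these categories is $\cT_\Sigma$.

The cones of the morphisms \eqref{EqDN} lie in $\cT_{<\lambda}$, as does the cone of the canonical morphism $W_\lambda\to S_\lambda$. We thus obtain $\varphi:\Delta_\lambda\to\nabla_\lambda$ with cone in $\cT_{<\lambda}$. By induction, $\cT_{\le\lambda}$ is generated by the $M\otimes\Delta_\mu$ with $\mu\le\lambda$, and also by the $M\otimes\nabla_\mu$ with $\mu\le\lambda$. Hence \eqref{EqOrth} gives
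$$\Hom(M\otimes\Delta_\lambda,\cT_{<\lambda})=0=\Hom(\cT_{<\lambda},M\otimes\nabla_\lambda).$$
In particular $\varphi\neq0$. Moreover, the functors $j_!=-\otimes\Delta_\lambda$ and $j_*=-\otimes\nabla_\lambda$ from $D^b(\cC)$ to $\cT_{\le\lambda}$ are fully faithful, and they induce the same equivalence with $\cT_{\le\lambda}/\cT_{<\lambda}$. So $\cT_{\le\lambda}$ is a recollement of $\cT_{<\lambda}$ and $D^b(\cC)$.

Now glue the standard t-structures on the copies of $D^b(\cC)$, by \cite[1.4.10]{BBD}. This gives a bounded t-structure on $\cT_\Sigma$ with the stated description. Its heart has finite length, and its simple objects are the intermediate extensions $L(M,\lambda)$, see \cite[1.4.26]{BBD}. Neither description depends on $\Sigma$. We therefore obtain a bounded t-structure on $\cT$ whose heart $\cD$ has finite length and these simple objects.

By construction, duality exchanges $\cT^{\le0}$ and $\cT^{\ge0}$. By \eqref{EqAdj}, we have
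\begin{equation}\label{EqCrit}
K\in\cT^{\ge0}\quad\text{whenever}\quad\RG(\nabla_\nu\otimes K)\in D^{\ge0}(\Ind\,\cC)\ \text{ for all }\nu\in\Lambda.
\end{equation}
Corollary~\ref{CorInv}(2) thus shows that $\nabla_\lambda\otimes\nabla_\mu\in\cT^{\ge0}$. So $\cT^{\ge0}$ is closed under tensor products, and by duality so is $\cT^{\le0}$. It follows that $\cD$ is closed under tensor products and duals.

Finally, for the empty label we have $\Delta_\varnothing=\nabla_\varnothing=\unit$. Hence $\cC\to\cD$ is exact and fully faithful, and sends simple objects to simple objects. So $\End_{\cD}(\unit)=\bk$ and $\cD$ is pretannakian. The functor $\cC\to\cD$ is an embedding by \cite[Lemma~3.1.1]{CEO}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}
Let $\cD$ be the heart from Proposition~\ref{PropT}. By \eqref{EqCrit} and Corollary~\ref{CorInv}(2), both $X_c$ and $V_c$ lie in $\cT^{\ge0}$. They are dual to each other, so they lie in $\cD$. Hence so do all monomials, and the $\omega_a$ are morphisms in $\cD$. By the recollements above, $K_0(\cT)$ is a free $K_0(\cC)$-module with basis $[S_\lambda]$, $\lambda\in\Lambda$. In particular $X_c\neq0$.

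\begin{proof}[Proof of (1)]
Put $J'=P_a\setminus J$. Every simple object of $\cD$ receives a non-zero morphism from some $M\otimes\Delta_\lambda$. To show that $\omega_{a,J}$ is monic, it is therefore enough, by \eqref{EqAdj}, to show that $H^0\RG(\nabla_\nu\otimes\omega_{a,J})$ is monic for all $\nu$. For this it suffices to prove that
\begin{equation}\label{EqMon}
\RG\bigl(K(U_1,U_1')\otimes E_a\otimes V^{J'}\bigr)\to\RG\bigl(K(U_1,U_1')\otimes X^J\bigr)
\end{equation}
is a monomorphism between objects concentrated in degree zero. Indeed, $H^0\Hom(Q^\nu_\bullet,-)$ is left exact.

For $r=s=1$ we have $R_1=R$. So Lemma~\ref{LemSub} and the proof of Proposition~\ref{PropInv} identify the source of \eqref{EqMon} with $E_a\otimes U_1^{J'}$.

For the target, let $U_2$ have a basis of vectors $e_j$ of colour $c(j)$, for $j\in J$, and let $U_2'=0$. The part of $\cO(U_2,0)$ which is multilinear in the $e_j$ is $A\otimes X^J$. Under this identification, $\omega_{a,J}$ is the restriction of $\varepsilon$ to $E_a\otimes(\bigotimes_je_j)\otimes V^{J'}$. By Proposition~\ref{PropInv} with $r=2$ and $s=1$, the target of \eqref{EqMon} is the corresponding multilinear part of $\Sym(R/R_1)$. The morphism \eqref{EqMon} is induced by the inclusion
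$$E_a\otimes\Bigl(\bigotimes_{j\in J}e_j\Bigr)\otimes U_1^{J'}\subset E_a\otimes U^f\subset R,\qquad\text{where }f^{-1}(1)=J'.$$
Since $J'$ is not heavy, $E_a\otimes U^f$ embeds in $R/R_1$. So \eqref{EqMon} is monic.

The class of $X^J$ is a non-zero combination of classes $[S_\lambda]$ with $|\lambda|$ of weight $w(J)$. The class of $E_a\otimes V^{J'}$ only involves labels of weight at most $w(J')<w(J)$. So $\omega_{a,J}$ is not an isomorphism.
\end{proof}

\begin{proof}[Proof of (2)--(4)]
Under the hypothesis of (2), no move applies to the multiset $\{c\}$. Let $\lambda$ be the label with $S_\lambda=X_c$. Then \eqref{EqDN} gives $\Delta_\lambda\simeq X_c\simeq\nabla_\lambda$, so $X_c=L(\unit,\lambda)$ is simple.

For (3), let $\cT'=D^b(\cC\boxtimes\cB^{\boxtimes I'})$ be the triangulated category attached to $I'$. Consider the symmetric monoidal functor $A\otimes-:\cT'\to\cT$. If $U$ and $U'$ are supported on $I'$, then $U^{J_0}=0$ for every heavy set $J_0$. So this functor sends $\nabla_\lambda$ to $\nabla_\lambda$ and $\Delta_\lambda$ to $\Delta_\lambda$. It is therefore t-exact, it is fully faithful by \eqref{EqOrth}, and it sends $L(M,\lambda)$ to $L(M,\lambda)$. On hearts it is an embedding, by \cite[Lemma~3.1.1]{CEO}.

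For (4), note that the objects $\nabla_\lambda\in\cT'$ do not involve $w$. In the special case we have $\cT'=D^b((\Rep\, GL)_t)$. The heart contains all monomials and their summands, so it contains the standard heart. Since both t-structures are bounded, the two hearts are equal.
\end{proof}

\section{Embeddings and amalgamation}

\subsection{Finitely generated categories}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $\cC$ be generated by objects $E_n$, labelled by the odd integers $n\ge3$. Take one colour, of weight $1$, and let $P_n$ have $n$ elements. Condition (W1) holds because $n$ is odd. Moves decrease the size of a multiset, and a heavy subset of $P_n$ has more than $n/2$ elements, so (W2) holds too.

Theorem~\ref{ThmMain} gives a pretannakian category $\cD\supset\cC$ with a simple object $X$. Since $P_n$ is a heavy subset of itself, we have monomorphisms
$$E_n\hookrightarrow X^{\otimes n}.$$
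The tensor subcategory of $\cD$ generated by $X$ contains every $E_n$, so it contains $\cC$.
\end{proof}

\begin{corollary}
Over every $\bk$ there is a finitely generated pretannakian category with a tensor subcategory which is not finitely generated. If $\mathrm{char}(\bk)=p>0$, this subcategory can be taken to be $\Ver_{p^\infty}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{ThmA} to the representation category of a countably infinite product of copies of the multiplicative group, or to $\Ver_{p^\infty}$. Each is the union of a strictly increasing chain of finitely generated tensor subcategories.
\end{proof}

\subsection{Failure of amalgamation}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Take $\cC=\Vecc$, and colours $1,2,3,4$ of weights $1,3,4,6$ respectively. Take two coloured sets, with contents $\{1,3,4\}$ and $\{2,3,4\}$, and let $E_a=\unit$ for both. Their weights are odd, so (W1) holds, and (W2) is clear. Let $\cD$ be the resulting category.

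In the first set $\{4\}$ is heavy, and in the second $\{2,3\}$ is heavy. Theorem~\ref{ThmMain}(1) and duality give
$$V_1\otimes V_3\hookrightarrow X_4\twoheadleftarrow V_2\otimes V_3,$$
where neither morphism is invertible. Hence
\begin{equation}\label{EqPrec}
V_1\otimes V_3\prec V_2\otimes V_3.
\end{equation}
No heavy set has all its colours in $\{1,2\}$. Let $\cD_1$ and $\cD_2$ be the categories attached to one and two colours, with no sets $P_a$. By Theorem~\ref{ThmMain}(3) and (4), we have two embeddings $\cD_1\to\cD$, which send the distinguished object to $X_1$ and to $X_2$. We also have two embeddings $\cD_2\to\cD$, which differ by exchanging the two colours.

A tensor functor $F$ equalising the first pair would satisfy $FV_1\simeq FV_2$. By \eqref{EqPrec}, the object $F(V_1\otimes V_3)$ would be a proper subquotient of itself. This contradicts Theorem~\ref{ThmB} and proves (1).

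Suppose that $F,F':\cD\to\cE$ complete the second pair to a commutative square. Put $Y=FV_1\simeq F'V_2$, $Y'=FV_2\simeq F'V_1$ and $Z=FV_3\otimes F'V_3$. Applying $F$ and then $F'$ to \eqref{EqPrec} gives
$$Y\otimes Z\prec Y'\otimes Z\prec Y\otimes Z.$$
This again contradicts Theorem~\ref{ThmB} and proves (2).
\end{proof}

\section{An object which never acquires invariants}

We now prove Theorem~\ref{ThmD}. The idea is to arrange that an invariant in a power of $V$ cuts out subobjects of infinitely many different sizes in one fixed object $Y$.

\subsection{The weighted system}

\subsubsection{}
Take $\cC=\Vecc$ and $E_a=\unit$ for all $a$. Order $\mQ\Omega\oplus\mQ$ lexicographically, with $\Omega$ larger than every rational number. Below we choose positive integers $m_j<d_j$, and we put $e_j=d_j-m_j+\frac12$. The colours are $x$, $x'$, $y$, $z_j$ for $j\ge1$, and $u_j$ for $j\ge2$. Their weights are
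$$w(x)=1,\quad w(x')=2,\quad w(y)=\Omega,\quad w(z_j)=\Omega-e_j,\quad w(u_j)=j\,w(z_{j-1})-\tfrac14.$$
Using exponents for multiplicities, the coloured sets have the following contents:
$$P_0=\{x,x'\},\qquad P_j=\{x^{d_j+m_j},z_j,y\}\quad(j\ge1),$$
$$P'_j=\{z_{j-1}^{\,j},u_j\},\qquad P''_j=\{z_j^{\,j},x^{jm_j},(x')^{jm_{j-1}},u_j\}\quad(j\ge2).$$

\subsubsection{}
By {\bf stage} $j$ we mean the finitely many colours and coloured sets with index at most $j$, including $x$, $x'$ and $y$. Start with $m_1=1$ and $d_1=2$. Suppose that stage $j$ has been defined. Substitute for $\Omega$ a rational number so large that all weights at stage $j$ become at least $1$, and the heavy sets at stage $j$ do not change. Denote the resulting rational weights by $w_j$, and their maximum by $\kappa_j$. Now choose $m_{j+1}$, and then $d_{j+1}$, such that
\begin{equation}\label{EqChoice}
m_{j+1}>\max(m_j,j\kappa_j),\qquad (j+1)!\text{ divides }d_{j+1},\qquad e_{j+1}\ge e_j+m_{j+1}+2m_j+1.
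\end{equation}
The last inequality makes $\{u_j\}$ heavy in $P''_j$, for every $j\ge2$. The subset $\{z_{j-1}^{\,j}\}$ is heavy in $P_j'$. A subset of $P_j$ without $z_j$ is heavy precisely when it contains $y$ and at least $m_j$ elements of colour $x$.

\begin{lemma}
These data form a weighted system.
\end{lemma}
\begin{proof}
For a subset $J$ of one of the coloured sets, consider the rational part of the difference between the weights of $J$ and its complement. It is odd for $P_0$. It lies in $\frac12+\mZ$ for $P_j$, and in $\frac14+\frac12\mZ$ for $P'_j$ and $P''_j$. So it is non-zero, which proves (W1).

Let $m$ be a finite multiset. Choose $j$ such that $m$ only involves colours from stage $j$, has at most $j$ elements, and has $\Omega$-coefficient at most $j$ in its weight. Moves from stage $j$ decrease $w_j$, so they produce only finitely many multisets from $m$. Each of these has $\Omega$-coefficient at most $j$. Each also has at most $j\kappa_j<m_{j+1}$ elements, and contains no $z_i$ or $u_i$ with $i>j$.

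Such a multiset contains no heavy subset of a coloured set with index $i>j$. For $P_i$ it would need at least $m_i$ elements of colour $x$. For $P'_i$ it would need $i$ elements of colour $z_{i-1}$, which is excluded by the $\Omega$-coefficient. For $P''_i$ it would need $u_i$. This proves (W2).
\end{proof}

\subsubsection{}
In the category given by Theorem~\ref{ThmMain}, put $V=V_x$, $V'=V_{x'}$, $Y=X_y$ and $Z_j=V_{z_j}$. Part (1) of that theorem, applied to $P_0$, to $P_j$, and to the pair $P'_j,P''_j$, gives
\begin{gather}
V'\tto V^\vee,\label{Eq1}\\
V^{\otimes d_j}\otimes Z_j\hookrightarrow Y\otimes(V^\vee)^{\otimes m_j},\label{Eq2}\\
\bigl(Z_j\otimes V^{\otimes m_j}\otimes(V')^{\otimes m_{j-1}}\bigr)^{\otimes j}\prec Z_{j-1}^{\otimes j}.\label{Eq3}
\end{gather}
No heavy set has only the colour $x$. So $V$ is simple, and in characteristic zero it generates a tensor subcategory $(\Rep\, GL)_t$. By Theorem~\ref{ThmA}, the tensor subcategory generated by all the $X_c$ is a tensor subcategory of a finitely generated pretannakian category. We let $\cD$ be the latter.

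\subsection{Proof of Theorem~\ref{ThmD}}
Let $F:\cD\to\cE$ be a tensor functor with $\cE$ pretannakian. We omit $F$ from the notation. Order the ring $K_0(\cE)$ by comparing multiplicities of simple objects. Strict inequalities are preserved under multiplication by the class of a non-zero object. Let $v,v',\zeta_j$ be the classes of $V,V',Z_j$. By \eqref{Eq1} we have $[V^\vee]\le v'$, and hence $vv'\ge1$.

Suppose that $S\subset V^{\otimes n}$ is invertible. For $j\ge n$, put $S_j=S^{\otimes d_j/n}\subset V^{\otimes d_j}$, and let $s_j$ be its class. Restricting \eqref{Eq2} gives a monomorphism $S_j\otimes Z_j\to Y\otimes(V^\vee)^{\otimes m_j}$. Let $Y_j\subset Y$ be the image of its adjoint $S_j\otimes Z_j\otimes V^{\otimes m_j}\to Y$. The monomorphism factors through $Y_j\otimes(V^\vee)^{\otimes m_j}$. Therefore
$$s_j\zeta_j\le[Y_j]\,(v')^{m_j}\qquad\text{and}\qquad[Y_j]\le s_j\zeta_jv^{m_j}.$$

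As $Y$ has finite length in $\cE$, its subobjects have only finitely many different classes. So $[Y_j]=[Y_i]$ for some $i>j\ge n$. Using $vv'\ge1$, we find
$$s_j\zeta_j\ \le\ s_i\zeta_iv^{m_i}(v')^{m_j}\ \le\ s_i\zeta_i\prod_{l=j+1}^{i}v^{m_l}(v')^{m_{l-1}}.$$
Let $N=i!$. By \eqref{Eq3}, we have $\bigl(\zeta_lv^{m_l}(v')^{m_{l-1}}\bigr)^N<\zeta_{l-1}^N$ for $j<l\le i$. Raise the previous inequality to the power $N$, and apply these bounds for $l=i,i-1,\dots,j+1$ in turn. The result is
$$s_j^N\zeta_j^N<s_i^N\zeta_j^N.$$
But $S_i$ and $S_j$ are invertible, so both sides have the same length. This contradiction proves the theorem.\qed

\subsection{Exact algebras}
A commutative ind-algebra with invariants $\bk$ is {\bf exact} if its category of modules is the ind-completion of a pretannakian category, see \cite[Proposition~6.1.2]{CEO}. An exact algebra in a finite tensor category remains exact in every larger finite tensor category. This is how \cite[Corollary~6.1.8]{CEO} shows that incompressibility passes to tensor subcategories in the finite case. The corresponding statement fails for pretannakian categories.

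\begin{corollary}\label{CorExact}
Let $\mathrm{char}(\bk)=0$ and $t\in\bk\setminus\mZ$. There is an exact ind-algebra in $(\Rep\, GL)_t$ which is not exact in the category $\cD\supset(\Rep\, GL)_t$ of Theorem~\ref{ThmD}.
\end{corollary}
\begin{proof}
The restriction functor $G:(\Rep\, GL)_t\to(\Rep\, O)_t$ is a surjective tensor functor between semisimple categories. Its right adjoint $G_*$ is therefore exact and faithful, so $H=G_*\unit$ is exact by \cite[Lemma~6.2.1]{CEO}. We have $\Hom(\unit,H\otimes V^{\otimes2})\neq0$. If $H$ were exact in $\cD$, then $H\otimes-$ would be a tensor functor from $\cD$ to a pretannakian category in which $V^{\otimes2}$ contains the unit object. This contradicts Theorem~\ref{ThmD}.
\end{proof}

\begin{remark}
Theorem~\ref{ThmD} does not exclude new endomorphisms of $F(V)$, nor new subobjects which are not invertible. We therefore do not claim that $\cD$ is incompressible. Whether an incompressible category can fail to have moderate growth remains open.
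\end{remark}

\end{document}
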